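\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tn}{\widetilde{\nabla}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\title[Factorization across the singular strata]{Factorization of Dirac operators on toric noncommutative manifolds across the singular strata}
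\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; 19K35, 53C27}
\keywords{Toric noncommutative manifolds, Dirac operators, Singular orbits, Half-closed chains, Unbounded Kasparov product}

\begin{document}

\begin{abstract}
Kaad and van Suijlekom factorized the K-homology class of the Dirac operator on a toric noncommutative manifold after restricting it to the principal stratum. We factorize the class itself, for every toric noncommutative spin$^c$ manifold. The family of Dirac operators along the orbits, twisted by a small generic flat connection, has compact resolvent over the orbifold of locally free orbits. Its Kasparov product with the transverse Dirac operator is the full Dirac class. This product is represented by a selfadjoint tensor sum once the vertical operator is multiplied by a large constant.

We also determine when the orbifold can be replaced by the principal orbit space and when the twist can be omitted. For locally standard actions, which include the one defining the Connes--Landi sphere, neither the twist nor the rescaling is needed.
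\end{abstract}

\maketitle

\section{Introduction}
Connes and Landi \cite{CL01} showed that a compact spin manifold $M$ with an isometric action of a torus $\T^n$ can be deformed into a noncommutative spin manifold $M_\theta$ without changing its Dirac operator; see also \cite{CD02}. The orbit space is unaffected by the deformation, so it is natural to split the Dirac operator into a part along the orbits and a part on the orbit space. Kaad and van Suijlekom \cite{KS18} did this over the principal stratum $M_0\subset M$. With $B=M_0/\T^n$, and with $M$ and $\T^n$ of even dimension, they proved that
\begin{equation}\label{eq:KS}
\iota^*[D_{M_\theta}]=[(D_V)_\theta]\hot_{C_0(B)}[D_B]\quad\text{in }KK_0(C_0((M_0)_\theta),\C),
\end{equation}
where $\iota$ is the inclusion of the ideal $C_0((M_0)_\theta)$ in $C(M_\theta)$. The pullback $\iota^*$ discards a great deal. It forgets the index. On a smooth projective toric variety it does not distinguish the Dirac operator from its twists by line bundles, since these bundles are trivial on $M_0$.

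In this paper we remove the pullback. For every toric noncommutative spin$^c$ manifold, of any dimension and with arbitrary isotropy, we prove that
\begin{equation}\label{eq:main}
[D_{M_\theta}]=[D_V^\beta]\hot_{\cB}[D_H]\quad\text{in }KK_*(C(M_\theta),\C)
\end{equation}
(Theorem \ref{thm:fact}). Here $\cB$ is the $C^*$-algebra of the orbifold of locally free orbits, $D_H$ is the transverse Dirac operator, and $D_V^\beta$ is the family of Dirac operators along the orbits twisted by the flat connection $d+i\beta$. The parameter $\beta$ is any generic point of an explicit convex neighbourhood $\Delta$ of $0$. For $\C P^2$ the identity fails across every edge of $\Delta$. For large $s$, the tensor sum of $sD_V^\beta$ and $D_H$ is a spectral triple on all of $M_\theta$ and represents the product (Theorems \ref{thm:sum} and \ref{thm:fact}).

We then decide how much of \eqref{eq:KS} survives as it stands (Theorem \ref{thm:principal}). The algebra $\cB$ can be replaced by $C_0(B)$ exactly when no point has finite non-trivial isotropy. The twist can be omitted exactly when no positive-dimensional connected isotropy group has an isotropy representation that lifts to the spin group. For locally standard actions one simply deletes $\iota^*$ from \eqref{eq:KS}.

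For free actions, factorizations of this kind were obtained in \cite{BMS16,FR,CM21}. Forsyth and Rennie \cite{FR} also treat the rotation of $\Sp^2$, where their construction requires removing the poles. The results on submersions in \cite{KS20,vdD} likewise concern the class of the open regular part. Kasparov \cite[Theorem 8.9]{Kas16} factorizes the Dirac class of a general proper action through the crossed product of an orbital Clifford algebra; see also \cite[Section 1]{LRS}. That algebra includes the singular orbits, and the second factor is represented by the Dirac operator of $M$ itself. Our $\cB$ is its ideal over the locally free orbits, and the point of \eqref{eq:main} is that this ideal already carries the whole class.

The method has its origin in index theory. Perturbations by Dirac operators along orbits were used to localize indices by Fujita, Furuta and Yoshida \cite{FFY,Fuj}; see also \cite{Kub}. The shift $\beta$ is familiar from spin$^c$ quantization \cite{CKT00,PV17}, and \eqref{eq:main} may be viewed as a lift of ``quantization commutes with reduction'' for tori from the index to K-homology. Our main estimate is in the spirit of Tian and Zhang \cite{TZ98} and starts from a version of Bismut's equivariant Lichnerowicz formula \cite{Bis85}, \cite[Chapter 8]{BGV92}. What we need beyond these works is a bound that is uniform in the Fourier mode and diverges at the singular orbits, for operators whose commutators with functions stay bounded.

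\section{The Connes--Landi sphere revisited}
The mechanism can be seen on $\Sp^4=\{(a,b,x)\in\C^2\times\R: |a|^2+|b|^2+x^2=1\}$, where $\T^2$ rotates the arguments $\theta_1,\theta_2$ of $a$ and $b$. The principal stratum is $\{ab\neq0\}$ and its orbit space is an open quadrant $Q_0^2$ of the $2$-sphere. In the frame adapted to polar coordinates the vertical Dirac operator is
\[
D_V=-\frac{i}{|a|}\sigma^1\frac{\partial}{\partial\theta_1}-\frac{i}{|b|}\sigma^2\frac{\partial}{\partial\theta_2},
\]
where $\sigma^j$ are the Pauli matrices. This frame makes one full turn along a small circle around $\{a=0\}$ or $\{b=0\}$. Hence spinors on $\Sp^4$ are antiperiodic in both angles, and the eigenvalues of $D_V$ are
\[
\pm\Big(\frac{\nu_1^2}{|a|^2}+\frac{\nu_2^2}{|b|^2}\Big)^{1/2},\qquad \nu\in(\tfrac12+\Z)^2 .
\]
In \cite[Proposition 4]{KS18} the eigenvalues are indexed by $\Z^2$. The difference is a flat twist, which is harmless for \eqref{eq:KS} but decisive here. With half-integers, \emph{every} eigenvalue diverges at the boundary of $Q_0^2$; compare the collapse of non-projectable spin structures in \cite{AB98}. So the resolvent of $D_V$ is compact over $C_0(Q_0^2)$, and $D_V$ defines a class for the unital algebra $C(\Sp^4_\theta)$. Theorem \ref{thm:principal} will give
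\[
[D_{\Sp^4_\theta}]=[D_V]\hot_{C_0(Q_0^2)}[D_{Q_0^2}]\quad\text{in }KK_0(C(\Sp^4_\theta),\C).
\]

Two difficulties are already visible. Since $1/|a|$ is not square integrable, the domain of $D_{\Sp^4}$ is not contained in that of $D_V\otimes1$, and Kucerovsky's criterion does not apply directly. Moreover, for the diagonal circle action the indices $\nu$ are integers, so that one eigenvalue does not diverge. The rescaling deals with the first difficulty and the twist with the second.

\section{Vertical and horizontal Dirac operators}

\subsection{Toric noncommutative manifolds}
Let $M$ be a closed connected Riemannian spin$^c$ manifold of dimension $m$ with a non-trivial isometric action of $\T^n=\R^n/2\pi\Z^n$. We assume that the action lifts to the spinor bundle $S$, preserving the metric, the grading, the Clifford action $c$ and the Clifford connection $\nabla$. This is what is needed to define the deformed spectral triple. Our conventions are $c(v)^*=c(v)$, $c(v)^2=|v|^2$ and
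\[
D_M=-i\sum_j c(e_j)\nabla_{e_j}\quad\text{on }\cH=L^2(M,S).
\]
If $m$ is odd, we replace $(S,c)$ by $(S\otimes\C^2,c\otimes\sigma^1)$, graded by $\sigma^3$, and tensor the algebras below with the Clifford algebra generated by $\sigma^2$. The differential operators we construct anticommute with $\sigma^2$, so no argument changes and we suppress this factor.

We write $u_t$ for the action of $t\in\T^n$. A function or section has \emph{weight} $k\in\Z^n$ if $t$ acts on it by $t^k$. Fix a real skew-symmetric matrix $\theta$, and let $U^l$, $l\in\Z^n$, be the monomials of the noncommutative torus $C(\T^n_\theta)$. The algebra $C^\infty(M_\theta)$ consists of the sums $\sum_l f_l\otimes U^l$, where $f_l\in C^\infty(M)$ has weight $l$ and decreases rapidly with all derivatives. Its closure in $C(M)\otimes C(\T^n_\theta)$ is $C(M_\theta)$.

Any Hilbert module with a covariant representation of $(C(M),\T^n)$ carries a representation of $C(M_\theta)$, constructed as in \cite[Section 4]{KS18}. It is given by
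\begin{equation}\label{eq:rep}
\pi(f\otimes U^l)=f\,u_{t(l)},\qquad\text{where } U^lU^k=t(l)^k\,U^{l+k}
\end{equation}
defines the homomorphism $t:\Z^n\to\T^n$. For an invariant operator $P$ we have $[P,\pi(f\otimes U^l)]=[P,f]u_{t(l)}$. Hence an invariant unbounded Kasparov module for $C^\infty(M)$ with $\|[P,f]\|\le C\|df\|_\infty$ is also one for $C^\infty(M_\theta)$. The operator $D_M$ gives the class $[D_{M_\theta}]$.

We may assume that the action is effective. Indeed, its kernel acts on $S$ by a character, which extends to a character $t^{k_0}$ of $\T^n$. Replacing $u_t$ by $t^{-k_0}u_t$ multiplies \eqref{eq:rep} by a character of $l$. This amounts to conjugation by some $u_{t_0}$, which commutes with $D_M$. The new lift descends to the effective quotient torus, and \eqref{eq:rep} keeps its form.

Let $M_0\subset M_1\subset M$ be the open sets where the isotropy is trivial and finite, respectively, and put $\Sigma=M\setminus M_1$. Elements of $\T^n$ preserve the orientation. Therefore both $\Sigma$ and $M\setminus M_0$ are finite unions of closed submanifolds of codimension at least two; the codimension condition in \cite[Assumption 1]{KS18} is thus automatic. In particular $C_c^\infty(M_0,S)$ is a core for $D_M$ \cite{KS20}.

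\subsection{The moment map and admissible shifts}
Identify $\ft=\R^n$ with its dual. For $\xi\in\ft$ put $\xi_M(x)=\frac{d}{dr}\big|_0\exp(-r\xi)x$ and $L_\xi=\frac{d}{dr}\big|_0u_{\exp r\xi}$, so that $L_\xi=ik(\xi)$ on sections of weight $k$. We write
\[
\rho\,\xi=\xi_M,\qquad G=\rho^*\rho,\qquad \delta=\min_{|\xi|=1}|\xi_M|,\qquad A_\xi X=\nabla_X\xi_M .
\]
The invariant function $\delta$ is Lipschitz and vanishes exactly on $\Sigma$. The endomorphism $A_\xi$ of $TM$ is skew. For a skew endomorphism $A$ let $\tau(A)=\frac14\sum_jc(Ae_j)c(e_j)$, so that $[\tau(A),c(v)]=c(Av)$. Then $\nabla_{\xi_M}-L_\xi-\tau(A_\xi)$ is a skew bundle map commuting with Clifford multiplication. Hence
\begin{equation}\label{eq:moment}
\nabla_{\xi_M}=L_\xi+\tau(A_\xi)+i\mu(\xi)
\end{equation}
for a smooth invariant map $\mu:M\to\ft^*$, the moment map.

Let $\ft_x$ be the isotropy algebra at $x$. It acts on $T_xM$ by rotating orthogonal planes with non-zero weights $w_1^x,\dots,w_r^x$, each defined up to sign. These weights span $\ft_x^*$ because the action is effective, and only finitely many such representations occur. For $\xi\in\ft_x$ the left side of \eqref{eq:moment} vanishes at $x$, and $\tau(A_\xi)$ has the eigenvalues $\frac i2\sum_j\pm w_j^x(\xi)$. It follows that
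\begin{equation}\label{eq:half}
\mu(x)|_{\ft_x}\in\tfrac12\textstyle\sum_jw_j^x+\Z^n|_{\ft_x}.
\end{equation}

\begin{defn}
An element $\beta\in\ft^*$ is \emph{admissible} if
$\beta|_{\ft_x}+\frac12\sum_jw^x_j\notin\Z^n|_{\ft_x}$ for all $x\in\Sigma$. We put
\[
\Delta=\Big\{\beta\in\ft^*: |\beta(\xi)|<\tfrac12\sum_j|w_j^x(\xi)|\ \text{ for all }x\in\Sigma,\ 0\ne\xi\in\ft_x\Big\}.
\]
\end{defn}

The set $\Delta$ is an open convex neighbourhood of $0$. The inadmissible elements form a locally finite union of proper affine subspaces, so $\Delta$ always contains admissible elements. The element $0$ is admissible if and only if, for every $x\in\Sigma$, the representation on $T_xM$ of the identity component of the isotropy group does not lift to $\mathrm{Spin}(T_xM)$.

Fix $\beta$. For $k\in\Z^n$ and $\varepsilon\in[0,1]$ we define
\begin{gather*}
\lambda_k=k+\mu+\beta,\qquad Q_\varepsilon=(\varepsilon^2+G)^{-1},\qquad \ell_\varepsilon=(\varepsilon^2+\delta^2)^{1/2},\\
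\eta_{k,\varepsilon}=Q_\varepsilon\lambda_k,\qquad Y_{k,\varepsilon}=\rho\,\eta_{k,\varepsilon},\qquad N_{k,\varepsilon}=\lambda_k(\eta_{k,\varepsilon})^{1/2}.
\end{gather*}
These are invariant, and are defined on $M$ if $\varepsilon>0$ and on $M_1$ if $\varepsilon=0$. Dropping indices, we have
\begin{equation}\label{eq:basic}
N^2=|Y|^2+\varepsilon^2|\eta|^2,\qquad |\eta|\le N/\ell,\qquad \|\rho\, Q\|\le1/\ell .
\end{equation}
Since $G$ and $\mu$ are bounded, $\inf N_{k,0}\to\infty$ as $|k|\to\infty$. From now on $C$ denotes positive constants that depend on the geometry and on $\beta$, but not on $k$, $\varepsilon$ or the parameter $s$ introduced later.

\begin{lma}\label{l:growth}
If $\beta$ is admissible, then $1/\ell_\varepsilon\le C(N_{k,\varepsilon}+1)$. If it is not, then some $N_{k,0}$ is bounded along a sequence in $M_1$ that converges to a point of $\Sigma$.
\end{lma}
\begin{proof}
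We may assume $\Sigma\neq\emptyset$. Let $y\in\Sigma$ and write $\xi=\xi'+\xi''\in\ft_y^\perp\oplus\ft_y$. The slice theorem gives coordinates centred at $y$, among them complex coordinates $z_1,\dots,z_r$, in which
\begin{equation}\label{eq:chart}
|\xi_M|^2\asymp|\xi'|^2+\sum_jw_j^y(\xi'')^2|z_j|^2 .
\end{equation}
At a given point of the chart, order the indices so that $|z_1|\ge\dots\ge|z_r|$, and let $q$ be minimal such that $w^y_1,\dots,w^y_q$ span $\ft_y^*$. Then $|z_q|\le C\delta$ by \eqref{eq:chart}. Setting $z_q,\dots,z_r$ equal to zero produces a point of $\Sigma$ at distance at most $C|z_q|$. By compactness, $\dist(\cdot,\Sigma)\le C\delta$ on all of $M$.

Suppose that $\beta$ is admissible. By \eqref{eq:half} there is $c_0>0$ with $\big|\lambda_k(y)|_{\ft_y}\big|\ge c_0$ for all $k$ and all $y\in\Sigma$. Given $x$, take a nearest point $y\in\Sigma$ and a unit vector $\xi\in\ft_y$ with $\lambda_k(y)(\xi)\ge c_0$. At $x$ we have $|\xi_M|\le C\delta$ and $\lambda_k(\xi)\ge c_0-C\delta$. By Cauchy--Schwarz,
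\[
c_0-C\delta\le N(\varepsilon^2+|\xi_M|^2)^{1/2}\le CN\ell ,
\]
which proves the first claim.

If $\beta$ is not admissible, then $\lambda_k(y)|_{\ft_y}=0$ for some $k$ and some $y\in\Sigma$. Consider the points with $z_1=\dots=z_r=h>0$ and all other coordinates zero. There $|\lambda_k(\xi)|\le C(|\xi'|+h|\xi''|)\le C|\xi_M|$ for all $\xi$, so $N_{k,0}\le C$ as $h\to0$.
\end{proof}

\subsection{The vertical Kasparov module}
Let $V=\rho(\ft)$ be the vertical tangent bundle over $M_1$, and consider the graded $C^*$-algebra
\[
\cB=C_0(M_1,\Cl(V))\rtimes\T^n .
\]
Since $V$ has an invariant orthonormal frame, $\cB$ is the tensor product of the orbifold algebra $C_0(M_1)\rtimes\T^n$ with a Clifford algebra on $n$ generators. Let $p_k\in C^*(\T^n)$ be the projection onto weight $k$. The elements $p_ka$, with $a\in C_c^\infty(M_1,\Cl(V))$ of some weight, span a dense $*$-subalgebra $\cB^\infty$.

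We regard $\cB$ as a Hilbert module over itself. Both $C(M)$ and $\T^n$ act by left multipliers, so $C(M_\theta)$ acts by \eqref{eq:rep}. We define $D_V^\beta$ as the closure of the odd symmetric operator
\[
p_ka\mapsto p_k\,c(Y_{k,0})\,a\qquad\text{on }\cB^\infty .
\]

\begin{prop}\label{p:vert}
If $\beta$ is admissible, then $(C^\infty(M_\theta),\cB,D_V^\beta)$ is an unbounded Kasparov module from $C(M_\theta)$ to $\cB$.
\end{prop}
\begin{proof}
The sections $r_k^\pm=(c(Y_{k,0})\pm i)^{-1}$ are smooth and invariant, with pointwise norm $(1+N_{k,0}^2)^{-1/2}$. Thus $D_V^\beta\pm i$ maps $\cB^\infty$ onto itself, and $D_V^\beta$ is selfadjoint and regular. By Lemma \ref{l:growth}, $r_k^\pm$ vanishes at infinity on $M_1$, so $p_kr_k^\pm\in\cB$. These elements are mutually orthogonal and their norms tend to zero. The resolvent $\sum_kp_kr_k^\pm$ therefore lies in $\cB$, that is, it is compact.

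If $f$ has weight $l$, then $fp_k=p_{k+l}f$ and $Y_{k+l,0}-Y_{k,0}=\rho G^{-1}l$. Hence $[D_V^\beta,f]=c(\rho G^{-1}l)f=-ic(\grad_Vf)$, where $\grad_V$ is the vertical part of the gradient. This has norm at most $\|df\|_\infty$.
\end{proof}

The algebra $\cB$ acts non-degenerately on $\cH$, so $\cB\hot_\cB\cH=\cH$. Let $\xi_1,\dots,\xi_n$ be the standard basis of $\ft$ and put
\[
\Phi_\varepsilon=\sum_{a,b}c(\rho\,\xi_a)\,(Q_\varepsilon)_{ab}\,\big(-iL_{\xi_b}+\mu(\xi_b)+\beta(\xi_b)\big).
\]
This symmetric differential operator acts on sections of weight $k$ as $c(Y_{k,\varepsilon})$. In particular $D_V^\beta\hot1$ is the closure of $\Phi_0$ on $C_c^\infty(M_1,S)$. For $\varepsilon>0$ the operator $\Phi_\varepsilon$ is smooth on all of $M$.

\subsection{The horizontal half-closed chain}
Let $(e_a)$ and $(f_j)$ be local orthonormal frames of $V$ and $V^\perp$. The curvature of the orbit map is $\Omega(X,X',\xi_M)=\langle[X,X'],\xi_M\rangle=-2\langle A_\xi X,X'\rangle$ for horizontal $X,X'$. Thus $|\Omega|\le C/\delta$. We put
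\begin{gather*}
E_\Omega=\frac i8\sum_{j,l,a}\Omega(f_j,f_l,e_a)\,c(f_j)c(f_l)c(e_a),\qquad Z=c(\rho G^{-1}\beta)-E_\Omega,\\
D_H=D_M-\Phi_0+Z\qquad\text{on }C_c^\infty(M_1,S).
\end{gather*}
The bundle map $Z$ is odd, selfadjoint and invariant, and $|Z|\le C/\delta$. The operator $D_H$ is symmetric, invariant and independent of $\beta$. Its symbol is horizontal Clifford multiplication.

These are the usual objects. Let $\nabla^\oplus$ be the spinor connection belonging to the sum of the vertical and transverse Levi-Civita connections. Along the orbits, \eqref{eq:moment} gives $\nabla^\oplus_{\xi_M}=L_\xi+i\mu(\xi)$. So $\Phi_0$ is the Dirac operator along the orbits twisted by $d+i\beta$. The local computation for Riemannian submersions \cite{BGV92,KS20} gives
\[
D_H=-i\sum_jc(f_j)\big(\nabla^\oplus_{f_j}+\tfrac14f_j(\log\det G)\big),
\]
the transverse Dirac operator with its mean curvature term. We also write $D_H$ for the closure.

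\begin{prop}\label{p:hor}
Every $b\in\cB^\infty$ maps $\dom D_H^*$ boundedly into the $H^1$-sections supported in a fixed compact subset of $M_1$, and the graded commutator $[D_H,b]$ is bounded. Hence $(\cB^\infty,\cH,D_H)$ is a half-closed chain.
\end{prop}
\begin{proof}
Write $b=ap_k$. On sections of weight $k$, the difference $D_M-D_H=c(Y_{k,0})-Z$ is a smooth bundle map on $M_1$. The first claim follows from elliptic regularity, and Rellich's lemma then shows that $b$ is compact on $\dom D_H^*$. Since $a$ graded commutes with horizontal Clifford multiplication, $[D_H,a]$ is a compactly supported bundle map.
\end{proof}

By \cite[Theorem 3.2]{Hil10}, the bounded transforms of all closed operators between $D_H$ and $D_H^*$ define one class $[D_H]\in KK_*(\cB,\C)$. If $D_H^+$ is the restriction of $D_H$ to even spinors, one such operator is
\[
\widetilde D_H=\begin{pmatrix}0&(D_H^+)^*\\ D_H^+&0\end{pmatrix}.
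\]
It is selfadjoint, and $(\cB^\infty,\cH,\widetilde D_H)$ is a spectral triple by Proposition \ref{p:hor}.

The connection $b\mapsto[D_H,b]$ on the module $\cB$ lifts $D_H$ to itself. For $s>0$ the \emph{tensor sum} $sD_V^\beta\times_\nabla D_H$ is therefore the closure of
\begin{equation}\label{eq:sum}
s\Phi_0+D_H=D_M+(s-1)\Phi_0+Z\qquad\text{on }C_c^\infty(M_1,S).
\end{equation}

\section{Factorization of the spectral triple on $M_\theta$}
In this section $\beta\in\Delta$ is admissible. We connect $D_M$ to the tensor sum through the operators
\[
P_{s,\varepsilon}=D_M+s\Phi_\varepsilon,\qquad s\ge0,\quad\varepsilon\in[0,1].
\]
For $f\in C^\infty(M)$ we have
\begin{equation}\label{eq:comm}
[P_{s,\varepsilon},f]=-ic\big((1+s\rho Q_\varepsilon\rho^*)\grad f\big),\qquad 0\le\rho Q_\varepsilon\rho^*\le1 .
\end{equation}
For $\varepsilon>0$ the operator $P_{s,\varepsilon}$ is thus elliptic on $M$, and selfadjoint on $H^1(M,S)$. The work lies in the limit $\varepsilon\to0$.

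\subsection{A uniform estimate}
The condition $\beta\in\Delta$ enters through the following lemma.

\begin{lma}\label{l:J}
There are $\kappa<1$, a smooth skew endomorphism $J$ of $TM$ with $\|J\|\le\kappa/4$, and a smooth vector field $W$ such that
\[
\beta(\xi)=\tr(JA_\xi)+\langle W,\xi_M\rangle\qquad\text{on $M$, for all }\xi\in\ft .
\]
\end{lma}
\begin{proof}
Fix $x\in M$. For $\xi\in\ft_x$ the trace norm of $A_\xi(x)$ is $2\sum_j|w_j^x(\xi)|$. By the definition of $\Delta$ and the Hahn--Banach theorem, there is $J_x$ of operator norm less than $\frac14$ with $\beta(\xi)=\tr(J_xA_\xi(x))$ on $\ft_x$. We may replace $J_x$ by its skew part. The functional $\xi\mapsto\beta(\xi)-\tr(J_xA_\xi(x))$ vanishes on $\ker\rho_x=\ft_x$, so it has the form $\langle W_x,\xi_M(x)\rangle$.

A Killing field is determined by its $1$-jet at one point. Hence the bundle map $\mathfrak{so}(TM)\oplus TM\to M\times\ft^*$ given by the right side of the asserted identity is surjective. The solutions form an affine subbundle, in which the condition $\|J\|<\frac14$ defines an open subset with non-empty convex fibres. A partition of unity gives a smooth section of this subset, and compactness gives $\kappa$.
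\end{proof}

Fix $k$ and $\varepsilon$, drop them from the notation, and put
\[
\omega=(|Y|+1)(N+1).
\]
We write $A_\eta$ for the endomorphism $A_{\eta(x)}(x)$ at $x$, so that $\nabla_XY=A_\eta X+\rho\,d\eta(X)$. Since $\eta$ is invariant, $Y$ is divergence free.

\begin{lma}\label{l:anti}
We have $|\rho\,d\eta|\le C\omega$. On sections of weight $k$,
\begin{align}
D_Mc(Y)+c(Y)D_M&=2i\tau(A_\eta)+2\big(N^2-\beta(\eta)\big)+R\label{eq:anti1}\\
&=2i\nabla_Y+4\big(N^2-\beta(\eta)\big)+R,\label{eq:anti2}
\end{align}
where $R=-i\sum_jc(e_j)c(\rho\,d\eta(e_j))$ satisfies $|R|\le C\omega$.
\end{lma}
\begin{proof}
We have $d\eta=Q(d\mu-(dG)\eta)$. The Killing fields commute, so $A_\eta\xi_M=A_\xi Y$ for all $\xi\in\ft$. By skew-symmetry,
\[
\langle dG(X)\eta,\xi\rangle=\langle A_\eta X,\xi_M\rangle+\langle Y,A_\xi X\rangle=2\langle Y,A_\xi X\rangle .
\]
Thus $|(dG)\eta|\le C|Y|$. By \eqref{eq:basic} and Lemma \ref{l:growth} we get $|\rho\,d\eta|\le C(|Y|+1)/\ell\le C\omega$.

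The anticommutator equals
\[
-2i\nabla_Y-i\sum_jc(e_j)c(\nabla_{e_j}Y)=-2i\nabla_Y+4i\tau(A_\eta)+R .
\]
On weight $k$, equation \eqref{eq:moment} gives $\nabla_Y=\tau(A_\eta)+i(N^2-\beta(\eta))$. Eliminating either $\nabla_Y$ or $\tau(A_\eta)$ yields the two formulas.
\end{proof}

\begin{prop}\label{p:est}
There is $s_1\ge1$ such that, for all $s\ge s_1$ and $\varepsilon\in[0,1]$,
\begin{equation}\label{eq:est}
\|D_M\psi\|^2+s\|\psi/\ell_\varepsilon\|^2\le C\big(\|P_{s,\varepsilon}\psi\|^2+s\|\psi\|^2\big).
\end{equation}
Here $\psi\in C^\infty(M,S)$ if $\varepsilon>0$, and $\psi\in C_c^\infty(M_1,S)$ if $\varepsilon=0$.
\end{prop}
\begin{proof}
All operators in \eqref{eq:est} are invariant, so we may assume that $\psi$ has weight $k$. Let $s\ge1$ and put $P_\pm=D_M\pm sc(Y)$. Then $P_{s,\varepsilon}\psi=P_+\psi$, while $P_-$ is the Dirac operator of the hermitian connection $\tn_X=\nabla_X-is\langle Y,X\rangle$. Since $Y$ is divergence free,
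\[
\tn^*\tn=\nabla^*\nabla+2is\nabla_Y+s^2|Y|^2 .
\]
The Lichnerowicz formula says that $D_M^2-\nabla^*\nabla$ is a bundle map. Together with \eqref{eq:anti2} this gives
\begin{equation}\label{eq:bismut}
\|P_+\psi\|^2\ge\|\tn\psi\|^2+\int\big(4sN^2-4s\beta(\eta)-Cs\omega\big)|\psi|^2 .
\end{equation}

We estimate the term $\beta(\eta)$ with Lemma \ref{l:J}. The curvature $F$ of $\tn$ is that of $\nabla$ minus $is\,dY^\flat$, and $dY^\flat(X,X')=2\langle A_\eta X,X'\rangle+O(\omega)$ on unit vectors. Since $J$ is skew, integration by parts gives
\begin{align*}
\int\sum_j\langle\tn_{Je_j}\psi,\tn_{e_j}\psi\rangle
&=-\frac12\int\sum_j\langle\psi,F(Je_j,e_j)\psi\rangle+O(\|\psi\|\|\tn\psi\|)\\
&=is\int\tr(JA_\eta)|\psi|^2+O\Big(\|\psi\|\|\tn\psi\|+s\int\omega|\psi|^2\Big).
\end{align*}
The left side has modulus at most $\frac\kappa4\|\tn\psi\|^2$. Also $|\langle W,Y\rangle|\le C\omega$. Therefore
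\[
4s\Big|\int\beta(\eta)|\psi|^2\Big|\le\frac{1+\kappa}2\|\tn\psi\|^2+Cs\int\omega|\psi|^2 .
\]
Insert this in \eqref{eq:bismut} and use $|P_-\psi|^2\le m|\tn\psi|^2$. With $a=(1-\kappa)/2m$ we obtain
\[
\|P_+\psi\|^2\ge a\|P_-\psi\|^2+\int(4sN^2-Cs\omega)|\psi|^2 .
\]
Now add $a\|P_+\psi\|^2$ to both sides. By the parallelogram law,
\[
(1+a)\|P_+\psi\|^2\ge2a\|D_M\psi\|^2+\int\big(2as^2|Y|^2+4sN^2-C_1s\omega\big)|\psi|^2
\]
for some constant $C_1$. Since $|Y|\le N$, we have $\omega\le|Y|N+2N+1$, and so
\[
C_1s\omega\le as^2|Y|^2+\frac{C_1^2}{4a}N^2+sN^2+(C_1^2+C_1)s .
\]
For $s\ge C_1^2/4a$ the last integrand is thus at least $(2sN^2-Cs)|\psi|^2$. Lemma \ref{l:growth} completes the proof.
\end{proof}

\subsection{The tensor sum}
Consider the Hilbert space
\[
\cW=\{\psi\in H^1(M,S):\psi/\delta\in\cH\},\qquad\|\psi\|_\cW^2=\|\psi\|_{H^1}^2+\|\psi/\delta\|^2 .
\]
The subspace $C_c^\infty(M_1,S)$ is dense in $\cW$. Indeed, let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The differential of $\chi(j\delta)$ is bounded by $C/\delta$ and vanishes where $\delta>2/j$. So $\chi(j\delta)\psi\to\psi$ in $\cW$ by dominated convergence, and one then mollifies.

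By \eqref{eq:moment} we have $|\Phi_0\psi|\le C(|\nabla\psi|+|\psi|/\delta)$. Hence $\Phi_0$, $Z$ and $P_{s,0}$ are bounded from $\cW$ to $\cH$, and they are symmetric on $\cW$. Estimate \eqref{eq:est} extends to $\cW$ for $\varepsilon=0$ and to $H^1(M,S)$ for $\varepsilon>0$.

\begin{prop}\label{p:conv}
Let $s\ge s_1$. Then $P_{s,0}$ is selfadjoint on $\cW$, and $(P_{s,\varepsilon}\pm i)^{-1}$ is a norm continuous family of compact operators for $\varepsilon\in[0,1]$.
\end{prop}
\begin{proof}
Let $\varepsilon_j>0$ tend to $0$, let $\phi_j\to\phi$ weakly in $\cH$, and put $\psi_j=(P_{s,\varepsilon_j}\pm i)^{-1}\phi_j$. By \eqref{eq:est}, the sequence $\psi_j$ is bounded in $H^1$ and $\psi_j/\ell_{\varepsilon_j}$ is bounded in $\cH$. Every subsequence therefore has a further subsequence that converges in $\cH$, and almost everywhere, to some $\psi\in H^1$. Fatou's lemma gives $\psi\in\cW$. For $\zeta\in C_c^\infty(M_1,S)$ we have $P_{s,\varepsilon_j}\zeta\to P_{s,0}\zeta$. Testing against such $\zeta$ shows that $(P_{s,0}\pm i)\psi=\phi$.

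Since $\phi$ is arbitrary, $P_{s,0}$ is selfadjoint on $\cW$. Its resolvent is compact by Rellich's lemma. The limit $\psi$ is now unique, so $\psi_j\to(P_{s,0}\pm i)^{-1}\phi$ in norm. By compactness, $(P_{s,0}\pm i)^{-1}\phi_j$ has the same limit. Every sequence of unit vectors has a weakly convergent subsequence, so the resolvents converge in operator norm as $\varepsilon\to0$. For $\varepsilon>0$ they are continuous because $P_{s,\varepsilon}:H^1\to\cH$ depends continuously on $\varepsilon$.
\end{proof}

\begin{thm}\label{thm:sum}
Let $\beta\in\Delta$ be admissible. For all sufficiently large $s$, the tensor sum $sD_V^\beta\times_\nabla D_H$ is selfadjoint with domain $\cW$, and
\[
\big(C^\infty(M_\theta),\cH,sD_V^\beta\times_\nabla D_H\big)
\]
is a spectral triple whose class is $[D_{M_\theta}]$.
\end{thm}
\begin{proof}
Put $s'=s-1$. By \eqref{eq:est},
\[
\|Z\psi\|\le C\|\psi/\delta\|\le C(s')^{-1/2}\|P_{s',0}\psi\|+C\|\psi\|,\qquad\psi\in\cW .
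\]
For large $s$ the Kato--Rellich theorem shows that $P_{s',0}+rZ$ is selfadjoint on $\cW$ for $r\in[0,1]$. Its resolvent is compact and depends continuously on $r$. By \eqref{eq:sum} and the density of $C_c^\infty(M_1,S)$ in $\cW$, the operator at $r=1$ is the tensor sum.

Concatenate the three paths
\[
P_{rs',1},\qquad P_{s',1-r},\qquad P_{s',0}+rZ,\qquad r\in[0,1].
\]
This gives a path $T_r$ of odd invariant selfadjoint operators from $D_M$ to the tensor sum. The resolvents are compact and norm continuous: on the first path by ellipticity, and on the second by Proposition \ref{p:conv}. Hence $(T_r)$ is a selfadjoint regular operator with compact resolvent on the module $C([0,1],\cH)$.

Each $f\in C^\infty(M)$ preserves the domain of each $T_r$. By \eqref{eq:comm}, the commutators $[T_r,f]$ are bounded by $s\|df\|_\infty$. They and their adjoints are strongly continuous in $r$, by dominated convergence. The identity
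\[
f(T_r+i)^{-1}=(T_r+i)^{-1}\big(f+[T_r,f](T_r+i)^{-1}\big)
\]
shows that $f$ preserves the domain in $C([0,1],\cH)$. By \eqref{eq:rep} we obtain an unbounded Kasparov module from $C(M_\theta)$ to $C([0,1])$, which is the required homotopy.
\end{proof}

\subsection{The Kasparov product}
We use Kucerovsky's theorem \cite[Theorem 13]{Kuc97} in the following form. Let $(X,D_1)$ be an unbounded Kasparov module from a separable unital algebra $A$, acting unitally, to a $\sigma$-unital algebra $A'$. Let $(\cH',D_2)$ be a spectral triple for $A'$, and let $(X\hot_{A'}\cH',D)$ be one for $A$. Write $T_x\zeta=x\otimes\zeta$. Then $[D]=[D_1]\hot_{A'}[D_2]$ provided that:
\begin{enumerate}
\item[(a)] for homogeneous $x$ spanning a core of $D_1$, the operator $T_x$ maps $\dom D_2$ into $\dom D$, the operator $T_x^*$ maps $\dom D$ into $\dom D_2$, and $DT_x-(-1)^{\deg x}T_xD_2$ is bounded;
\item[(b)] $\dom D\subset\dom(D_1\hot1)$;
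\item[(c)] $\operatorname{Re}\langle(D_1\hot1)\psi,D\psi\rangle\ge-C\|\psi\|^2$ for $\psi\in\dom D$.
\end{enumerate}

\begin{thm}\label{thm:fact}
Let $M_\theta$ be a toric noncommutative spin$^c$ manifold of dimension $m$, and let $\beta\in\Delta$ be admissible. For all sufficiently large $s$, the tensor sum $sD_V^\beta\times_\nabla D_H$ represents the Kasparov product of $[D_V^\beta]$ and $[D_H]$. Consequently
\[
[D_{M_\theta}]=[D_V^\beta]\hot_\cB[D_H]\qquad\text{in }KK_m(C(M_\theta),\C).
\]
\end{thm}
\begin{proof}
We check (a)--(c) for $D_1=D_V^\beta$, $D_2=\widetilde D_H$ and $D=s\Phi_0+D_H$ on $\cW$.

For $b\in\cB^\infty$ we have $T_b=b$. The domain conditions in (a) follow from Proposition \ref{p:hor}, because $H^1$-sections with compact support in $M_1$ belong to both $\cW$ and $\dom D_H$. Moreover $Db-(-1)^{\deg b}bD_2=s\Phi_0b+[D_H,b]$ is bounded. Condition (b) holds because $\Phi_0:\cW\to\cH$ is bounded and $C_c^\infty(M_1,S)$ is dense in $\cW$.

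By the same density, it suffices to check (c) for $\psi\in C_c^\infty(M_1,S)$ of weight $k$. For $\varepsilon=0$ we have $|Y|=N$. By \eqref{eq:basic} and Lemma \ref{l:growth}, each of $|\eta|$, $\omega$ and $|Z||Y|$ is at most $C(N^2+1)$. Equations \eqref{eq:sum} and \eqref{eq:anti1} give
\[
2\operatorname{Re}\langle\Phi_0\psi,D\psi\rangle\ge\int\big(2(s-1)N^2-C(N^2+1)\big)|\psi|^2\ge-C\|\psi\|^2
\]
for large $s$. This proves the first statement. The second follows from Theorem \ref{thm:sum}.
\end{proof}

\begin{rem}
Proposition \ref{p:hor} and condition (a) are unaffected if $D_H$ is replaced by $D_H-Z$, since $Z$ is invariant and locally bounded on $M_1$. The product formula therefore holds with this second factor too. The unscaled tensor sum is then \emph{equal} to the Dirac operator:
\[
D_M=D_V^\beta\times_\nabla(D_H-Z).
\]
The curvature can be moved into the horizontal operator in this way because $\cB$ contains the vertical Clifford algebra.
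\end{rem}

\section{Factorization over the principal orbit space}
We now compare with \cite[Section 4]{KS18}, and assume as there that $m$ and $n$ are even. Let $B=M_0/\T^n$, with spinor bundle $E_B$ and Dirac operator $D_B$. Over $M_0$, the bundle $S$ is the graded tensor product of a vertical spinor bundle $E_V$ and the pullback of $E_B$. Let $X$ be the Hilbert $C_0(B)$-module of sections of $E_V$ that are square integrable along the orbits, and let $D_V$ be the vertical Dirac operator on $X$. In this section $D_V^\beta$ denotes the closure of $D_V+c(\rho G^{-1}\beta)$ on smooth compactly supported sections.

The operators of \cite{KS18} are built from the connection $\nabla^\oplus$. Under the equivariant identification $X\hot_{C_0(B)}L^2(B,E_B)\cong\cH$ of \cite[Theorem 12]{KS18}, the operator $D_V^\beta\otimes1$ becomes $\Phi_0$ and the lift of $D_B$ becomes $D_H$.

We call the action \emph{locally standard} if every isotropy group is connected and its weights $w_j^x$ form a basis of its weight lattice. This includes the Connes--Landi sphere and all smooth compact toric varieties.

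\begin{thm}\label{thm:principal}
\begin{enumerate}
\item The triple $(C^\infty(M_\theta),X,D_V^\beta)$ is an unbounded Kasparov module from $C(M_\theta)$ to $C_0(B)$ if and only if $M_0=M_1$ and $\beta$ is admissible.
\item If these conditions hold and $\beta\in\Delta$, then
\[
[D_{M_\theta}]=[D_V^\beta]\hot_{C_0(B)}[D_B]\qquad\text{in }KK_0(C(M_\theta),\C),
\]
and this class is represented by $sD_V^\beta\times_\nabla D_B$ for all large $s$.
\item If the action is locally standard, then (2) applies with $\beta=0$. The unscaled tensor sum $D_V\times_\nabla D_B$ is then a bounded perturbation of $D_M$, so it is selfadjoint and also represents the product.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The weight $k$ part of $X$ is the module of $C_0$-sections of a finite rank bundle on $B$. On it, $D_V^\beta$ is a bundle map with square $N_{k,0}^2$. Selfadjointness, regularity and the commutator bound follow as in Proposition \ref{p:vert}. The resolvent is compact if and only if every $N_{k,0}$ tends to infinity at infinity in $B$. This fails if $M_0\ne M_1$, since $N_{k,0}$ is continuous on $M_1$. If $M_0=M_1$, it is equivalent to admissibility by Lemma \ref{l:growth}.

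(2) Apply Kucerovsky's theorem with the selfadjoint extension $\widetilde D_B$, defined like $\widetilde D_H$. The operators $D_1\hot1$ and $D$ on $\cH$ are those of Theorem \ref{thm:fact}, so (b) and (c) hold. For (a), let $x$ be a homogeneous smooth compactly supported section of $E_V$ of weight $k$. Spinors of weight $k$ are the sections of a bundle on $B$, and on them $D$ is a first order elliptic operator on $B$. The operator $T_x$ is a smooth compactly supported bundle map from $E_B$ to this bundle. It intertwines the symbols of $D_B$ and $D$ up to the sign $(-1)^{\deg x}$. Elliptic regularity gives (a), and Theorem \ref{thm:sum} identifies the class.

(3) The isotropy groups are connected, so $M_0=M_1$. Half the sum of a basis of a non-zero lattice does not lie in the lattice, so $0$ is admissible. Since $D_V\times_\nabla D_B=D_M-E_\Omega$ on a core of $D_M$, it remains to show that $\Omega$ is bounded.

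Work in the chart \eqref{eq:chart} at $y\in\Sigma$. Let $\zeta_1,\dots,\zeta_r$ be the basis of $\ft_y$ dual to the weights, and let $\alpha_j$ be the $1$-form dual to $(\zeta_j)_M$. Along $\{z_j=0\}$ the form $\alpha_j$ vanishes, and $\nabla_v(\alpha_j\wedge d\alpha_j)=(\nabla_v\alpha_j)\wedge d\alpha_j$ for every tangent vector $v$ of $M$. This is a $3$-form on the $2$-dimensional normal space, so it is zero. Thus $|\alpha_j\wedge d\alpha_j|\le C|z_j|^2$. For horizontal unit vectors $v,v'$ we get
\[
|(\zeta_j)_M|^2\,|d\alpha_j(v,v')|=\big|(\alpha_j\wedge d\alpha_j)((\zeta_j)_M,v,v')\big|\le C|z_j|^3 .
\]
Hence $|\Omega(v,v',(\zeta_j)_M)|=|d\alpha_j(v,v')|\le C|z_j|$. For $\xi=\xi'+\sum_jt_j\zeta_j$ it follows from \eqref{eq:chart} that
\[
|\Omega(v,v',\xi_M)|\le C\Big(|\xi'|+\sum_j|t_j||z_j|\Big)\le C|\xi_M| .\qedhere
\]
\end{proof}

When $M_0\neq M_1$, the failure in (1) cannot be repaired by choosing another vertical operator. So the orbifold algebra in Theorem \ref{thm:fact} is needed.

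\begin{prop}
Suppose that $M_0\ne M_1$. There is no Kasparov module $(X',F)$ from $C(M)$ to $C_0(B)$ whose fibre at each $b\in B$ is a unital Fredholm module over the orbit $b$ representing a spin$^c$ fundamental class of that orbit.
\end{prop}
\begin{proof}
Let $O\subset M_1\setminus M_0$ be an orbit and $K$ a closed invariant tubular neighbourhood of $O$. The retraction $K\to O$ restricts to a finite covering on each principal orbit in $K$. Choose a class in $K^0(O)$ whose Chern character is non-zero and of top degree. Its pullback is a difference of projections over $K$, and it pairs non-trivially with the fundamental class of each such orbit.

Extend either projection to a selfadjoint matrix $p$ over $C(M)$. The operators $F-F^*$, $F^2-1$ and $[F,p]$ are compact, so their fibrewise norms tend to zero as $b$ approaches $O$. For $b$ near $O$, the operator $pF_bp$ is then invertible on the range of $p$ and has index zero. This is a contradiction.
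\end{proof}

The set $\Delta$ cannot be enlarged in general.

\begin{ex}
Let $\T^2$ act in the standard way on $\C P^2$, with the Fubini--Study metric and the canonical spin$^c$ structure. Then $\Delta$ is the hexagon $|\beta_1|,|\beta_2|,|\beta_1+\beta_2|<\frac12$. Up to an overall sign, $-\mu$ is a diffeomorphism from $B$ onto the triangle
\[
\Theta=\{x_1>-\tfrac12,\ x_2>-\tfrac12,\ x_1+x_2<\tfrac12\}.
\]
For admissible $\beta$, pair $[D_V^\beta]$ with the unit of $C(M_\theta)$. The weight $k$ contributes a Bott generator of $K^0(B)$, with a sign independent of $k$, if $\lambda_k$ has a zero. Otherwise it contributes nothing. So $[D_V^\beta]\hot[D_B]$ has index $\pm\#\big((\Z^2+\beta)\cap\Theta\big)$, while $D_M$ has index $1$. The count is $1$ for $\beta\in\Delta$. Just beyond an interior point of an edge of $\Delta$ it is $0$ for three of the edges and $3$ for the other three.
\end{ex}

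\begin{rem}
The rescaling in Theorem \ref{thm:sum} cannot be dropped either. For the rotation of the round $\Sp^2$, the weight $k$ part of the tensor sum is $-i\sigma^2\partial_r+s\lambda_k\sigma^1/\sin r$ on $L^2((0,\pi),\C^2)$, with $\lambda_k\in\frac12+\beta+\Z$. Its null solutions behave like $r^{\pm s\lambda_k}$ at $0$, so it is essentially selfadjoint only if $s|\lambda_k|\ge\frac12$. For $s=1$ and $0<|\beta|<\frac12$ this fails for some $k$. We have not decided whether the untwisted, unscaled tensor sum is essentially selfadjoint for all actions that are not locally standard. The identities in KK-theory above do not depend on the answer.
\end{rem}

\end{document}
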